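\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\RPP}{RPP}
\DeclareMathOperator{\wt}{wt}
\newcommand{\kk}{\Bbbk}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}

\title{Socle Filtrations, Finite Fields, and $d$-Complete Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

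\begin{abstract}
Karp and Thomas counted modules with a given socle filtration over a preprojective algebra of type $A$, and related these counts to a probabilistic form of the Burge correspondence. We solve the counting problem for every connected $d$-complete poset. This includes the minuscule posets of types $D$ and $E$, as well as posets whose underlying quiver is wild. The poset determines a module $T$, and we stratify the quiver Grassmannian of $T^{\oplus n}$ by socle filtrations. We prove that every stratum is irreducible and that its number of points over a finite field is an explicit product. We then construct a probabilistic Burge correspondence for the poset, and show that it tends to a bijection as the field grows. The proofs do not use the classification of $d$-complete posets.
\end{abstract}

\tableofcontents

\section{Introduction}

Modules over a preprojective algebra can rarely be classified, but they can often be counted. For example, the total number of points of a Nakajima quiver variety over a finite field is known \cite{Hau,Nak}. A finer problem is to count the modules whose socle filtration has prescribed layers.

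Throughout, $Q$ denotes the size of a finite field, and
\[
q=Q^{-1},\qquad (q)_m=(1-q)(1-q^2)\cdots(1-q^m).
\]

\subsection{Jordan forms and $q$-Whittaker functions}

Karp and Thomas \cite{KT} showed that the coefficients of a $q$-Whittaker function count, up to a power of $q$, flags compatible with a nilpotent operator. By considering two flags, they obtained a probabilistic bijection between nonnegative integer matrices and pairs of tableaux, which tends to the Burge correspondence as $q\to0$. They used these results to count modules over the preprojective algebra of a path according to their socle filtrations.

A pair of tableaux can be encoded as a reverse plane partition on a rectangle. Dranowski, Elek, Kamnitzer and Morton-Ferguson \cite{DEKM} showed that reverse plane partitions also record socle filtrations in the other simply-laced Dynkin types. Their result concerns general points of irreducible components over $\mathbb C$. To our knowledge, neither the point counts nor the probabilistic bijection were known outside type $A$. We obtain both, and we do not restrict to Dynkin type.

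\subsection{Reverse plane partitions}

Let $I$ be a finite tree with a distinguished vertex $p$. The root lattice $\bigoplus_i\mathbb Z\alpha_i$ carries the usual symmetric form, with $(\alpha_i,\alpha_i)=2$ and $(\alpha_i,\alpha_j)=-1$ on edges. Let $H$ be a nonempty heap over $(I,p)$ in the sense of Definition~\ref{def:heap}, with colouring $\pi:H\to I$. These are the connected dominant minuscule heaps of simply-laced type, and their duals are the connected $d$-complete posets \cite{Pr,St}.

The heap has a least element $o$. We call a pair $x<z$ of the same colour a \textbf{diamond} if $[x,z]$ consists of $x$, $z$ and two incomparable elements. For each colour $i$ that occurs, let $t_i$ be the highest element of that colour, and let $c_i$ be the number of elements covering $t_i$.

Let $\RPP(H,n)$ be the set of order-reversing maps $\Phi:H\to\{0,\dots,n\}$. Put $\wt\Phi=\sum_x\Phi(x)\alpha_{\pi(x)}$ and
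\begin{equation}\label{eq:W}
W_\Phi=\frac{\prod_{\text{diamonds }x<z}(q)_{\Phi(x)-\Phi(z)}}
{\prod_{x\lessdot y}(q)_{\Phi(x)-\Phi(y)}}\;
\prod_i (q)_{\Phi(t_i)}^{\,c_i-1},
\qquad
W^{(n)}_\Phi=\frac{(q)_n}{(q)_{n-\Phi(o)}}\,W_\Phi .
\end{equation}

\subsection{Quiver Grassmannians}

Let $\Pi$ be the preprojective algebra of $I$ over a field $\kk$. There is a $\Pi$-module $T$ with basis $H$, on which the arrows act by the covering relations. The layers of the socle filtration of a submodule $M\subset T^{\oplus n}$ are recorded by an element $\Phi_M\in\RPP(H,n)$. Thus the variety $\Gr(T^{\oplus n})$ of submodules is a disjoint union of locally closed strata
\[
\Gr_\Phi=\{M\subset T^{\oplus n}:\Phi_M=\Phi\}.
\]
Our main result counts their points.

\begin{theorem}\label{thm:main}
Let $\Phi\in\RPP(H,n)$, let $v=\wt\Phi$, and let $d=nv_p-\frac12(v,v)$. Over any field, $\Gr_\Phi$ is geometrically irreducible of dimension $d$. Moreover,
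\[
|\Gr_\Phi(\mathbb F_Q)|=Q^{d}\,W^{(n)}_\Phi .
\]
\end{theorem}

All strata with a given dimension vector therefore have the same dimension, so their closures are the irreducible components of $\Gr(T^{\oplus n})$. For Dynkin trees over $\mathbb C$, this labelling of the components is due to \cite{DEKM}.

We can also forget the embedding.

\begin{corollary}\label{cor:abstract}
Summing over the isomorphism classes of nilpotent $\Pi$-modules over $\mathbb F_Q$ whose socle layers are given by $\Phi$, we have
\[
\sum_M\frac1{|\Aut M|}=Q^{-(v,v)/2}\,W_\Phi .
\]
\end{corollary}

\subsection{From modules to a Burge correspondence}

A rectangle is self-dual, but most heaps are not. For the Burge correspondence we must use quotients in place of submodules.

Let $\cQ$ be the category of quotients of the modules $T^{\oplus n}$. To $N\in\cQ$ we attach two invariants. The first is the order-preserving map $\Psi_N=n-\Phi_M$, where $N\cong T^{\oplus n}/M$. The second is a function $a_N:H\to\mathbb N$, defined by reflection functors, which plays the role of the integer matrix. The dimension vector $u$ of $N$ satisfies
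\[
u=\wt\Psi_N=\sum_{x\in H} a_N(x)\beta_x,
\]
where the $\beta_x$ are the roots in \eqref{eq:beta}. Over $\mathbb F_Q$, define the \textbf{mass} of $N$ and the joint mass of a pair $(\Psi,a)$ by
\[
m(N)=\frac{Q^{(u,u)/2}}{|\Aut N|},\qquad
m(\Psi,a)=\sum_{\Psi_N=\Psi,\ a_N=a}m(N).
\]
All sums over abstract modules are over isomorphism classes. Finally, for an order-preserving map $\Psi:H\to\mathbb N$, put
\[
w_\Psi=\frac{\prod_{\text{diamonds }x<z}(q)_{\Psi(z)-\Psi(x)}}
{(q)_{\Psi(o)}\prod_{x\lessdot y}(q)_{\Psi(y)-\Psi(x)}} .
\]

\begin{theorem}\label{thm:burge}
For every order-preserving $\Psi:H\to\mathbb N$ and every $a:H\to\mathbb N$,
\[
\sum_{a'}m(\Psi,a')=w_\Psi,
\qquad
\sum_{\Psi'}m(\Psi',a)=\prod_{x\in H}\frac1{(q)_{a(x)}} .
\]
As $Q\to\infty$ through the powers of a fixed prime, the matrix $m(\Psi,a)$ converges entrywise to the matrix of a bijection.
\end{theorem}

Dividing $m(\Psi,a)$ by either of these sums gives the transition probabilities of the correspondence.

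\begin{remark}
Summing all the masses gives
\[
\sum_\Psi w_\Psi\,z^{\wt\Psi}=\prod_{x\in H}\prod_{k\ge0}(1-q^kz^{\beta_x})^{-1}.
\]
This is the case $t=0$ of the $(q,t)$-hook formula proposed by Okada \cite{Ok}. Theorem~\ref{thm:burge} refines it by showing that the individual terms on the two sides count the same modules.
\end{remark}

To prove Theorem~\ref{thm:main}, we pass from a submodule to its associated graded for the socle filtration. Since $I$ is a tree, the graded submodules form a tower of flag bundles. The equations for lifting a graded module can be solved one degree at a time, and there is no obstruction. This is an explicit form, valid over any field, of the attracting-set method used by Nakajima \cite{Nak} for graded quiver varieties. For Theorem~\ref{thm:burge}, we let $n\to\infty$ and then count the same modules using the reflection functors of \cite{BK,BIRS}.

\subsection{Future directions}

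We determine the row and column sums of $m(\Psi,a)$, but we do not compute its entries. It would be interesting to do so for special families of heaps, and to describe the limiting bijection by an insertion algorithm.

\section{Heaps and flags}

\subsection{Heaps}

We use Stembridge's description \cite{St} of dominant minuscule heaps as our definition. An element whose colour is adjacent to $i$ is called an \textbf{$i$-neighbour}.

\begin{definition}\label{def:heap}
A \textbf{heap} over $(I,p)$ is a finite poset $H$ with a map $\pi:H\to I$ satisfying the following conditions.
\begin{enumerate}
\item[(H1)] Elements of equal or adjacent colours are comparable, and the two elements of a covering relation have adjacent colours.
\item[(H2)] Exactly two $i$-neighbours lie between any two consecutive elements of colour $i$.
\item[(H3)] Below the lowest element of colour $i$ there is exactly one $i$-neighbour if $i\ne p$, and there is none if $i=p$.
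\end{enumerate}
\end{definition}

Order ideals of heaps are heaps. By (H3), a minimal element has colour $p$. Hence a nonempty heap has a least element $o$, and the colours that occur form a subtree of $I$. We write $H_i=\pi^{-1}(i)$.

\begin{lemma}\label{lem:local}
Let $z\ne o$ have colour $i$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] The element $z$ is the lowest of colour $i$, and it covers only the unique $i$-neighbour below it.
\item[(b)] The preceding element $x$ of colour $i$ forms a diamond with $z$. The two middle elements are the only elements covered by $z$.
\item[(c)] Between the preceding element $x$ of colour $i$ and $z$ there are two $i$-neighbours $y_1<y_2$ of the same colour. Only $y_1$ covers $x$, and $z$ covers only $y_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z$ is lowest, use (H1) and (H3). Otherwise let $y_1,y_2$ be the two $i$-neighbours between $x$ and $z$. By (H1), any element that covers $x$ or is covered by $z$ is one of these. If they have the same colour, we obtain (c).

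Suppose that their colours differ. A saturated chain between them would give a walk in the tree $I$ between two neighbours of $i$, so it would contain an element of colour $i$. There is no such element between $x$ and $z$. Thus $y_1,y_2$ are incomparable, and we obtain (b).
\end{proof}

By induction, all saturated chains from $o$ to $z$ have the same number of elements. This number is the \textbf{level} $\ell(z)$. Levels of elements of the same colour have the same parity, and levels of elements of adjacent colours have opposite parities. An element is determined by its colour and level. We put $m_i=\ell(t_i)$, and $m_i=0$ if $H_i$ is empty.

\subsection{Flags indexed by a heap}

For $\Phi\in\RPP(H,n)$, let $\Fl_\Phi$ be the variety of families of subspaces $U_x\subset\kk^n$ such that $\dim U_x=\Phi(x)$, and $U_y\subset U_x$ whenever $x\le y$.

\begin{proposition}\label{prop:flag}
The variety $\Fl_\Phi$ is a tower of bundles whose fibres are products of partial flag varieties. We have
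\[
|\Fl_\Phi(\mathbb F_Q)|=Q^{\dim\Fl_\Phi}\,W^{(n)}_\Phi .
\]
\end{proposition}

\begin{proof}
We may assume that every colour occurs. By (H1), the order on $H$ is generated by the chains $H_i\cup H_j$, for the edges $ij$ of $I$. First choose the flag indexed by $H_p$. Then move away from $p$. On crossing an edge from $i$ to $j$, refine the flag indexed by $H_i$ to one indexed by $H_i\cup H_j$. As $I$ is a tree, there are no further conditions. This gives the tower.

For a chain $C=\{x_1<\dots<x_r\}$, put
\[
[C]=\frac{(q)_n}{(q)_{n-\Phi(x_1)}\,(q)_{\Phi(x_1)-\Phi(x_2)}\cdots(q)_{\Phi(x_{r-1})-\Phi(x_r)}\,(q)_{\Phi(x_r)}} .
\]
The usual count of partial flags gives
\[
Q^{-\dim\Fl_\Phi}|\Fl_\Phi(\mathbb F_Q)|=\prod_{\text{edges }ij}[H_i\cup H_j]\ \prod_i[H_i]^{1-\deg i}.
\]
We compute the exponent of each kind of factor on the right.

The factor $(q)_n$ has exponent equal to the number of vertices minus the number of edges, which is $1$.

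Let $x$ be the lowest element of colour $i$. By (H3), it begins $\deg i-1$ of the edge chains if $i\neq p$, and all $\deg i$ of them if $i=p$. So $(q)_{n-\Phi(x)}$ has exponent $0$, unless $x=o$, when it has exponent $-1$.

Let $x<z$ be consecutive of colour $i$. They remain consecutive in $\deg i-2$ edge chains in case (b) of Lemma~\ref{lem:local}, and in $\deg i-1$ of them in case (c). So $(q)_{\Phi(x)-\Phi(z)}$ has exponent $1$ for a diamond and $0$ otherwise.

Two elements of adjacent colours $i,j$ are consecutive in $H_i\cup H_j$ exactly when they form a covering relation, because any saturated chain between them must cross the edge $ij$. So each covering relation contributes its factor with exponent $-1$.

Finally, $t_i$ ends $\deg i-c_i$ edge chains, so $(q)_{\Phi(t_i)}$ has exponent $c_i-1$. This gives \eqref{eq:W}.
\end{proof}

\section{Heaps and modules}

\subsection{The preprojective algebra}

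We orient $I$ so that every vertex is a source or a sink. A $\Pi$-module then consists of finite-dimensional spaces $M_i$ and maps $M_{ji}:M_i\to M_j$, for adjacent $i$ and $j$, such that
\begin{equation}\label{eq:rel}
\sum_{j\sim i}M_{ij}M_{ji}=0\qquad\text{for all }i .
\end{equation}
We collect the maps at $i$ into a complex
\[
M_i\xrightarrow{\ \out_i\ }\bigoplus_{j\sim i}M_j\xrightarrow{\ \inn_i\ }M_i .
\]
Let $S_i$ be the one-dimensional module at $i$. Let $\soc^kM$ be the submodule killed by all paths of length $k$. For nilpotent modules this is the socle filtration. If $M'\subset M$, then $\soc^kM'=M'\cap\soc^kM$.

We will use Crawley-Boevey's formula \cite[Lemma 1]{CB}. For modules $M,N$ with dimension vectors $v,u$, it states that
\begin{equation}\label{eq:CB}
\dim\Ext^1(M,N)=\dim\Hom(M,N)+\dim\Hom(N,M)-(v,u).
\end{equation}
Its terms are unchanged by field extension, so it holds over any field.

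\subsection{The module of a heap}

The following module was constructed in Dynkin type in \cite{DEKM}. Let $T$ have basis $\{e_x:x\in H\}$, with $e_x$ at vertex $\pi(x)$. An arrow to $j$ sends $e_z$ to $\pm e_y$ if $z$ covers an element $y$ of colour $j$, and to zero otherwise.

We choose the signs by induction on the level of $z$. In cases (a) and (c) of Lemma~\ref{lem:local}, the element covered by $z$ covers nothing of colour $\pi(z)$, so \eqref{eq:rel} holds on $e_z$ with either sign. In case (b), we choose the two signs so that the two routes around the diamond cancel.

Write $T_{i,k}$ for the part of $T$ of colour $i$ and level $k$. It has dimension at most one. Arrows lower the level by one, and $\out_i$ is injective on $T_{i,k}$ for $k\ge2$. Hence $\soc^kT$ is spanned by the $e_x$ with $\ell(x)\le k$.

\begin{lemma}\label{lem:exact}
For $2\le k\le m_i$, the sequence
\[
0\to T_{i,k}\to\bigoplus_{j\sim i}T_{j,k-1}\to T_{i,k-2}
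\]
is exact.
\end{lemma}

\begin{proof}
The middle term is spanned by the $i$-neighbours of level $k-1$. If there are none, then $T_{i,k}=0$. Otherwise let $z$ be the lowest element of colour $i$ with $\ell(z)\ge k$, and apply Lemma~\ref{lem:local} to $z$.

In case (a), the three terms have dimensions $1,1,0$. In case (b), they have dimensions $1,2,1$, and the last map is nonzero. In case (c), the middle term is spanned by $e_{y_1}$ or by $e_{y_2}$. For $y_1$, the dimensions are $0,1,1$ and the last map is nonzero. For $y_2$, they are $1,1,0$. In each case the sequence is exact.
\end{proof}

\subsection{A universal property}

Call a module $M$ \textbf{bounded} if $M_i\subset\soc^{m_i}M$ for all $i$. Submodules and quotients of $T^{\oplus n}$ are bounded. The next lemma is a truncated form of the description of maps into injective modules used in \cite{Lu,ST}.

\begin{lemma}\label{lem:univ}
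If $M$ is bounded, taking the coefficient of $e_o$ gives an isomorphism $\Hom(M,T)\cong M_p^*$.
\end{lemma}

\begin{proof}
A homomorphism is a family of linear maps $f_{i,k}:M_i\to T_{i,k}$ satisfying
\begin{equation}\label{eq:hom}
T_{ji}f_{i,k}=f_{j,k-1}M_{ji}.
\end{equation}
Prescribe $f_{p,1}$ arbitrarily; the other maps with $k\le1$ have zero target. We show by induction on $k$ that \eqref{eq:hom} has a unique solution, and that $f_{i,k}$ vanishes on $\soc^{k-1}M$.

Let $k\ge2$ and $b\in M_i$, and consider the vector $(f_{j,k-1}M_{ji}b)_{j\sim i}$. Its image in $T_{i,k-2}$ is $f_{i,k-2}\sum_jM_{ij}M_{ji}b=0$. If $b\in\soc^{k-1}M$, then the vector itself is zero, by induction.

For $k\le m_i$, Lemma~\ref{lem:exact} now determines $f_{i,k}(b)$ and gives the required vanishing. For $k>m_i$, we have $T_{i,k}=0$. In this case every $b\in M_i$ lies in $\soc^{k-1}M$, so both sides of \eqref{eq:hom} vanish.
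\end{proof}

\section{Counting submodules}

For a submodule $M\subset T\otimes\kk^n$, define
\[
\Phi_M(x)=\dim\bigl(\soc^{\ell(x)}M/\soc^{\ell(x)-1}M\bigr)_{\pi(x)}.
\]
The space on the right is naturally of the form $e_x\otimes U_x$, with $U_x\subset\kk^n$. Applying the arrows shows that $U_y\subset U_x$ when $y$ covers $x$. Thus $\Phi_M\in\RPP(H,n)$.

We say that an abstract nilpotent module has \textbf{socle layers $\Phi$} if the same formula gives $\Phi$, and its layers vanish at every colour and level not occurring in $H$. Such a module is bounded.

\subsection{Filtered and graded structures}

Fix $\Phi\in\RPP(H,n)$ and $v=\wt\Phi$. Let $V=\bigoplus_{x\in H}V_x$, where $\dim V_x=\Phi(x)$.  This space is graded by colour and by level. Write $V_{\le k}$ for the sum of the levels at most $k$, and $V_p$ for the part of colour $p$.

Consider $\Pi$-module structures $B$ on $V$ that send $V_{\le k}$ into $V_{\le k-1}$. By parity, we can write
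\[
B=B_1+B_3+B_5+\cdots,
\]
where $B_s$ lowers the level by $s$. Let $\cP$ be the variety of pairs $(B,\varphi)$ such that:
\begin{enumerate}
\item[(i)] the arrows of $B_1$ have no common kernel in levels at least $2$;
\item[(ii)] $\varphi:V_p\to\kk^n$ is linear, and is injective on $V_o$.
\end{enumerate}
Let $\cP^0\subset\cP$ consist of the pairs for which $B=B_1$ and $\varphi$ vanishes in levels greater than $1$. Let $G$ be the group of automorphisms of $V$ preserving the colours and the filtration, and let $G^0=\prod_xGL(V_x)$.

\begin{lemma}\label{lem:torsor}
There are morphisms $\cP\to\Gr_\Phi$ and $\cP^0\to\Fl_\Phi$ which are surjective on points over every field. Their fibres are free orbits of $G$ and $G^0$, respectively. The variety $\cP^0$ is geometrically irreducible.
\end{lemma}

\begin{proof}
Condition (i) is equivalent to $\soc^k(V,B)=V_{\le k}$ for all $k$. In particular, $(V,B)$ is bounded. By Lemma~\ref{lem:univ}, $\varphi$ determines a homomorphism $f:V\to T^{\oplus n}$, and the construction there is polynomial in $(B,\varphi)$. By (ii), $f$ is injective on the socle, so it is injective. Its image lies in $\Gr_\Phi$.

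Conversely, the pairs with image $M$ correspond to the filtered, colour-preserving linear isomorphisms $V\to M$. These form a free $G$-orbit.

For a point of $\cP^0$, the level-preserving part of $f$ is a homomorphism with the same coefficient of $e_o$. It therefore equals $f$. So a point of $\cP^0$ is the same as a point $(U_x)$ of $\Fl_\Phi$ together with isomorphisms $V_x\to U_x$. These data form an irreducible variety by Proposition~\ref{prop:flag}, and it maps onto $\cP^0$.
\end{proof}

\subsection{Lifting a graded module}

For odd $s\ge1$, let $A_s$ be the sum of $\Phi(x)\Phi(y)$ over pairs of adjacent colours with $\ell(y)-\ell(x)=s$. For even $s\ge0$, let $E_s$ be the same sum over pairs of equal colour. Then $B_s$ ranges in a vector space of dimension $A_s$. The colour-preserving endomorphisms of $V$ that lower the level by $s$ form a space of dimension $E_s$. Expanding the Cartan form gives
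\begin{equation}\label{eq:form}
\tfrac12(v,v)=E_0+2\sum_{s\ge2}E_s-\sum_{s\ge1}A_s .
\end{equation}

\begin{lemma}\label{lem:surj}
Let $(C,\varphi)\in\cP^0$, and let $s\ge1$ be odd. The linear map
\[
D_s(\xi)=\Bigl(\sum_{j\sim i}(C_{ij}\xi_{ji}+\xi_{ij}C_{ji})\Bigr)_{i\in I}
\]
from families of arrows lowering the level by $s$ to endomorphisms lowering it by $s+1$ is surjective.
\end{lemma}

\begin{proof}
Under the trace pairing, a functional annihilating the image is a family $(g_i)$ raising the level by $s+1$ and satisfying $g_iC_{ij}+C_{ij}g_j=0$. The image of $g$ is then a graded submodule of $(V,C)$ contained in levels at least $s+2$. If it were nonzero, its lowest level would be killed by every arrow. This contradicts (i), so $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:surj} with $s=1$, the equations for $\cP^0$ have independent differentials. Thus $\dim\cP^0=A_1-E_2+n\Phi(o)$, and Lemma~\ref{lem:torsor} gives
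\begin{equation}\label{eq:dimfl}
\dim\Fl_\Phi=A_1-E_2-E_0+n\Phi(o).
\end{equation}

Now consider the map $\cP\to\cP^0$ that retains $B_1$ and $\varphi|_{V_o}$. For $s\ge3$, the part of \eqref{eq:rel} that lowers the level by $s+1$ has the form
\[
D_s(B_s)=\text{a quadratic expression in }B_3,\dots,B_{s-2}.
\]
By Lemma~\ref{lem:surj}, we can solve these equations in turn, and each gives an affine-space bundle of rank $A_s-E_{s+1}$. The remaining components of $\varphi$ are unconstrained. Hence $\cP\to\cP^0$ is a tower of affine-space bundles of total rank
\[
e=\sum_{s\ge3}(A_s-E_{s+1})+n(v_p-\Phi(o)).
\]
It follows that $\cP$ is geometrically irreducible, and so is its image $\Gr_\Phi$.

The kernel of $G\to G^0$ is an affine space of dimension $e'=\sum_{s\ge2}E_s$. Lemma~\ref{lem:torsor} therefore gives
\[
\dim\Gr_\Phi=\dim\Fl_\Phi+e-e',
\qquad
|\Gr_\Phi(\mathbb F_Q)|=Q^{e-e'}|\Fl_\Phi(\mathbb F_Q)| .
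\]
By \eqref{eq:form} and \eqref{eq:dimfl}, we have $\dim\Fl_\Phi+e-e'=nv_p-\frac12(v,v)$. Proposition~\ref{prop:flag} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abstract}]
Let $M$ have socle layers $\Phi$. By Lemma~\ref{lem:univ}, its embeddings in $T^{\oplus n}$ correspond to linear maps $M_p\to\kk^n$ that are injective on the socle. Their number is
\[
Q^{nv_p}\,(q)_n/(q)_{n-\Phi(o)}.
\]
Each submodule isomorphic to $M$ is the image of $|\Aut M|$ embeddings. Sum over $M$ and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
In type $D_4$, take the heap $o<b<\{c,c'\}<b'<o'$, with colours $1,2,3,4,2,1$ in this order. Let $n=2$ and $v=2\alpha_1+2\alpha_2+\alpha_3+\alpha_4$, so that $d=2$. There are three strata:
\[
\begin{array}{c|c}
\Phi & |\Gr_\Phi(\mathbb F_Q)|\\\hline
(1,1,1,1,1,1)&Q^2+Q\\
(2,1,1,1,1,0)&Q^2+Q\\
(2,2,1,1,0,0)&(Q+1)^2
\end{array}
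\]
The zero weight space of $V(2\omega_1)$ also has dimension $3$. The total count at $Q=1$ is $8$, the dimension of the zero weight space of $V(\omega_1)^{\otimes2}$.
\end{example}

\section{The correspondence}

In this section $\kk=\mathbb F_Q$.

\subsection{Counting quotients}

For an order ideal $A\subset H$, let $T_A$ be the submodule spanned by the $e_x$ with $x\in A$. For a module $N$, let $R_iN$ be the submodule obtained by replacing $N_i$ with the image of $\inn_i$.

\begin{lemma}
If $N\cong T^{\oplus n}/M$, then $\Psi_N=n-\Phi_M$ depends only on $N$.
\end{lemma}

\begin{proof}
If $x$ is maximal in $A$, then $T_{A\setminus x}=R_{\pi(x)}T_A$. A surjection $N'\to N$ maps $R_iN'$ onto $R_iN$. So the image $N_A$ of $T_A^{\oplus n}$ in $N$ is obtained from $N$ by a fixed sequence of operations $R_i$, independently of the presentation. Finally, $\dim N_A/N_{A\setminus x}=n-\Phi_M(x)$.
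\end{proof}

Let $\tau$ be the dimension vector of $T$, and put $h(u)=(\tau,u)-u_p$.

\begin{proposition}\label{prop:quot}
Every $N\in\cQ$ with dimension vector $u$ satisfies $\Ext^1(T,N)=0$ and $\dim\Hom(T,N)=h(u)$. The category $\cQ$ is closed under extensions. For every order-preserving $\Psi$,
\[
\sum_{\Psi_N=\Psi}m(N)=w_\Psi .
\]
\end{proposition}

\begin{proof}
Since $N$ is bounded, $\dim\Hom(N,T)=u_p$. By \eqref{eq:CB},
\[
\dim\Hom(T,N)=h(u)+\epsilon(N),\qquad \epsilon(N)=\dim\Ext^1(T,N).
\]
An $n$-tuple spanning $\Hom(T,N)$ defines a surjection $T^{\oplus n}\to N$, because $N\in\cQ$. The proportion of such tuples tends to $1$ as $n\to\infty$. There are finitely many isomorphism classes with $\Psi_N=\Psi$. Counting their presentations gives
\begin{equation}\label{eq:pres}
|\Gr_{n-\Psi}(\mathbb F_Q)|=\sum_{\Psi_N=\Psi}\frac{Q^{n(h(u)+\epsilon(N))}\,(1+o(1))}{|\Aut N|},
\end{equation}
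where $u=\wt\Psi$.

We compare this with Theorem~\ref{thm:main}. The stratum for $n=1$ and $\Phi\equiv1$ is a point, so $\tau_p=\frac12(\tau,\tau)$. For $v=n\tau-u$, it follows that
\[
nv_p-\tfrac12(v,v)=n\,h(u)-\tfrac12(u,u).
\]
Also,
\[
W^{(n)}_{n-\Psi}=w_\Psi\cdot(q)_n\prod_i(q)_{n-\Psi(t_i)}^{\,c_i-1}.
\]
Each edge between colours that occur contributes to exactly one $c_i$, so $\sum_i(c_i-1)=-1$. Hence $W^{(n)}_{n-\Psi}\to w_\Psi$.

Divide \eqref{eq:pres} by $Q^{nh(u)-(u,u)/2}$. The left side tends to $w_\Psi$, and all terms on the right are positive. Therefore every $\epsilon(N)$ is zero, and the masses sum to $w_\Psi$.

Finally, consider an exact sequence $0\to N'\to E\to N''\to0$ with $N',N''\in\cQ$. Every map $T\to N''$ lifts to $E$, since $\Ext^1(T,N')=0$. So the images of maps from $T$ span $E$, and $E\in\cQ$.
\end{proof}

\subsection{Removing a maximal element}

We recall the reflection functors at a vertex $i$ \cite{BK,BIRS}. Both leave the spaces at the other vertices unchanged.

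The module $\Sigma_iN$ has $\operatorname{coker}(\out_i)$ at $i$. Its incoming map is the projection, and its outgoing map is induced by $\out_i\circ\inn_i$. Dually, $\Sigma_i^-N$ has $\ker(\inn_i)$ at $i$. Its outgoing map is the inclusion, and its incoming map is $\out_i\circ\inn_i$.

These functors are inverse equivalences between modules with $\out_i$ injective and modules with $\inn_i$ surjective, as one sees from the definitions. On these modules they act on dimension vectors by $s_iu=u-(u,\alpha_i)\alpha_i$. The functor $\Sigma_i$ preserves surjections, and $\Sigma_iN=\Sigma_i(N/\ker\out_i)$.

Now let $x$ be maximal in $H$, with colour $i$. Put $T'=T_{H\setminus x}$, and let $\cQ'$ be the category of quotients of the modules $(T')^{\oplus n}$.

\begin{lemma}\label{lem:refl}
The functor $\Sigma_i$ is an equivalence from the modules in $\cQ$ with $\out_i$ injective to $\cQ'$.
\end{lemma}

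\begin{proof}
Every $i$-neighbour lies below $x$. By Lemma~\ref{lem:exact}, the sequence
\[
T_i\to\bigoplus_{j\sim i}T_j\to T'_i\to0
\]
is exact. Thus $\Sigma_iT\cong T'$ and $\Sigma_i^-T'\cong T/\ker\out_i$. Since $\Sigma_i$ preserves surjections, it sends $\cQ$ to $\cQ'$.

Conversely, let $(T')^{\oplus n}\to N'$ be surjective. The map $\inn_i$ is surjective for $T'$, and hence for $N'$. Applying $\Sigma_i^-$ gives a map
\[
(T/\ker\out_i)^{\oplus n}\to\Sigma_i^-N'
\]
that is surjective away from $i$. Its cokernel is a sum of copies of $S_i=T/T'$, which lies in $\cQ$. As $\cQ$ is closed under extensions, $\Sigma_i^-N'\in\cQ$.
\end{proof}

\begin{lemma}\label{lem:mass}
For $N'\in\cQ'$ and $a\in\mathbb N$, the modules $N\in\cQ$ with $\Sigma_iN\cong N'$ and $\dim\ker\out_i=a$ have total mass $m(N')/(q)_a$.
\end{lemma}

\begin{proof}
Let $\bar N=\Sigma_i^-N'$, with dimension vector $\bar u$. Then $m(\bar N)=m(N')$ and $\Hom(S_i,\bar N)=0$. By Lemma~\ref{lem:refl} and closure under extensions, the modules to be counted are exactly the middle terms of sequences
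\[
0\to S_i^{\oplus a}\to N\to\bar N\to0 .
\]
The submodule $S_i^{\oplus a}$ is $\ker\out_i$, so every automorphism of $N$ preserves it. The automorphisms acting trivially on both ends form the group $\Hom(\bar N,S_i^{\oplus a})$. Orbit counting and \eqref{eq:CB} give
\[
\sum_N\frac1{|\Aut N|}
=\frac{|\Ext^1(\bar N,S_i^{\oplus a})|}{|\Hom(\bar N,S_i^{\oplus a})|\,|GL_a(\mathbb F_Q)|\,|\Aut\bar N|}
=\frac{Q^{-a(\bar u,\alpha_i)}}{Q^{a^2}(q)_a\,|\Aut\bar N|}.
\]
For $u=\bar u+a\alpha_i$, we have $\frac12(u,u)=\frac12(\bar u,\bar u)+a(\bar u,\alpha_i)+a^2$. Multiplying by $Q^{(u,u)/2}$ proves the lemma.
\end{proof}

\subsection{From quotients to the Burge correspondence}

List $H$ as $x_1,\dots,x_r$ in an order compatible with the partial order, and put $i_k=\pi(x_k)$. For $N\in\cQ$, define
\begin{equation}\label{eq:beta}
\begin{aligned}
a_N(x_k)&=\dim\Hom\bigl(S_{i_k},\,\Sigma_{i_{k+1}}\cdots\Sigma_{i_r}N\bigr),\\
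\beta_{x_k}&=s_{i_r}\cdots s_{i_{k+1}}\alpha_{i_k}.
\end{aligned}
\end{equation}
This is the usual way of extracting Lusztig data from a module; compare \cite{BK,BKT}. Any two such lists differ by exchanges of consecutive incomparable elements. These have distinct, nonadjacent colours, so \eqref{eq:beta} does not depend on the list.

If $N$ and $\Sigma_{i_r}N$ have dimension vectors $u$ and $u'$, then $u=a_N(x_r)\alpha_{i_r}+s_{i_r}u'$. By induction, $u=\sum_xa_N(x)\beta_x$.

\begin{proof}[Proof of Theorem~\ref{thm:burge}]
The first sum is computed in Proposition~\ref{prop:quot}. The second follows by applying Lemma~\ref{lem:mass} to $x_r,\dots,x_1$ in turn. At the end the heap is empty, and the only module is $0$, of mass $1$.

The matrix $m(\Psi,a)$ is block diagonal according to the dimension vector $u$. Each block is finite. Indeed, every row and column has positive total mass, and there are finitely many isomorphism classes with dimension vector $u$.

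It remains to take the limit. Fix $\Psi$, put $u=\wt\Psi$, and fix $n$ at least as large as $h(u)$ and all values of $\Psi$. Let $d=\dim\Gr_{n-\Psi}=nh(u)-\frac12(u,u)$. For each $N$ with $\Psi_N=\Psi$, there are $Q^{nh(u)}$ maps $T^{\oplus n}\to N$. Counting spanning tuples shows that the proportion of surjections is at least $\prod_{k\ge1}(1-q^k)$. Therefore
\[
m(\Psi,a)=(1+O(q))\;Q^{-d}\,
\bigl|\{M\in\Gr_{n-\Psi}(\mathbb F_Q):a_{T^{\oplus n}/M}=a\}\bigr| .
\]

Formula \eqref{eq:beta} makes sense over any field, and involves finitely many cokernels and ranks. Hence $M\mapsto a_{T^{\oplus n}/M}$ is a constructible function on $\Gr_{n-\Psi}$, regarded as a variety over the prime field. By Theorem~\ref{thm:main}, this function has a single value outside a closed subset of dimension less than $d$. That subset has $O(Q^{d-1})$ points, while the whole stratum has $Q^d(1+O(q))$ points.

Thus each row of $m$ tends to a vector with one entry equal to $1$ and all others equal to $0$. Each column sum $\prod_x1/(q)_{a(x)}$ tends to $1$. So every block tends to a permutation matrix.
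\end{proof}

\end{document}
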